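\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\SKh}{\operatorname{SKh}}
\newcommand{\CKh}{\operatorname{CKh}}
\newcommand{\Khr}{\operatorname{Khr}}
\newcommand{\SFH}{\operatorname{SFH}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Sutured Khovanov homology detects braids one strand at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of Grigsby and Ni's theorem that braids are the only balanced tangles in $D\times I$ with sutured Khovanov homology of rank $1$. The proof is an induction on the number of strands, in which one innermost disk argument replaces both the equivariant sphere theorem and the Meeks--Scott theorem.
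\end{abstract}

\maketitle

\section{Introduction}

Khovanov's link homology \cite{Kh1} has a version for links in a thickened annulus \cite{APS,Rob} and a version for balanced tangles in $D\times I$ \cite{Kh2,GW1}, where $D$ is the unit disk and $I=[0,1]$. The latter is a vector space $\SKh(T)$ over $\bF=\bZ/2\bZ$, called the sutured Khovanov homology of $T$. For a tangle with one strand it is reduced Khovanov homology, which detects the unknot by a theorem of Kronheimer and Mrowka \cite{KM}. Grigsby and Ni extended this to any number of strands, and the purpose of this note is to simplify their proof.

\begin{thm}[{\cite[Theorem 1.1]{GN}}]\label{thm:main}
A balanced, admissible tangle $T\subset D\times I$ satisfies $\SKh(T)\cong\bF$ if and only if it is isotopic to a braid.
\end{thm}

Grigsby and Ni first show, by a parity argument, that $T$ is a string link. They exclude local knots using \cite{KM}, and deduce from the equivariant sphere theorem \cite{MSY} that the double branched cover of $T$ is irreducible. The Grigsby--Wehrli spectral sequence \cite{GW1}, a descendant of that of Ozsv\'ath and Szab\'o \cite{OS}, and the product detection theorem of Ni and Juh\'asz \cite{Ni,Ju2} then show that the cover is a product. Finally, Meeks and Scott's theorem on finite group actions \cite{MS} identifies the covering involution. A second proof is due to Xie \cite{Xie}; see also \cite{XZ}. It constructs an annular instanton homology and a graded spectral sequence converging to it, and then uses Street's instanton theory for tangles \cite{St}.

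Our observation is that one need not identify the involution, or even know that the cover is irreducible. It is enough to find a single disk in the cover and make it disjoint from its image. Its projection cuts $T$ into two smaller tangles whose homology again has rank $1$, so induction reduces the theorem to the case of one strand. This removes the two theorems from minimal surface theory \cite{MSY,MS}, and with them the reduction to prime string links. Unlike Xie's proof, it needs no instanton theory for tangles.

We still quote the three Floer-theoretic results used in \cite{GN}: the spectral sequence, product detection and unknot detection. The last of these is essentially the one-strand case of the theorem. The idea of passing to the sutured Floer homology of the cover is also taken from \cite{GN}. The cut-and-paste argument that separates a disk from its image is classical, and is of the kind used by Kim and Tollefson \cite{KT} and by Gordon and Litherland \cite{GL}. We give it in full. What is new here is the induction, which makes this argument sufficient.

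Suppose that a link in the thickened annulus has wrapping number $\omega$, and cut it along a meridional disk that meets it in $\omega$ points. By \cite[Theorem 3.1]{GW2}, the homology of the resulting tangle is the annular homology of the link in annular grading $\omega$. Thus, as in \cite{GN}, we obtain:

\begin{cor}[{\cite[Corollary 1.2]{GN}}]
A link in the thickened annulus with wrapping number $\omega$ is isotopic to a closed braid if and only if its sutured annular Khovanov homology over $\bF$ has rank $1$ in annular grading $\omega$.
\end{cor}

\section{Preliminaries}

We recall the two homology theories and state the results that we quote. Manifolds and maps are smooth, with corners rounded as needed. Homology has coefficients in $\bF$ unless stated otherwise, and we suppress gradings.

\subsection{Sutured Khovanov homology of balanced tangles}

A tangle $T\subset D\times I$ is a compact, properly embedded $1$--manifold, possibly with closed components. It is \emph{admissible} if it misses $\partial D\times I$. All our tangles are admissible, with endpoints on the real axes of the bottom disk $D\times\{0\}$ and the top disk $D\times\{1\}$. We call $T$ \emph{$n$--balanced}, or simply \emph{balanced}, if it has $n$ endpoints on each of these disks.

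Isotopies of tangles are rel boundary. Letting the endpoints move in the two disks would only stack braids above and below $T$, and would not change the meaning of Theorem~\ref{thm:main}.

Project a balanced tangle $T$ to $[-1,1]\times I$ and form the cube of resolutions of the diagram. A resolution \emph{backtracks} if it contains an arc with both ends on top. To such a resolution assign the zero space. To any other resolution assign a tensor product of copies of $V=\bF[x]/(x^2)$, one for each circle. An edge of the cube joining two resolutions that do not backtrack acts on the relevant factors as follows:
\begin{itemize}
\item merging or splitting circles acts by Khovanov's multiplication or comultiplication;
\item merging a circle into an arc acts by $V\to\bF$, $1\mapsto1$, $x\mapsto0$;
\item splitting a circle off an arc acts by $\bF\to V$, $1\mapsto x$.
\end{itemize}
The sum of the edge maps is the differential of a complex $\CKh(T)$. Its homology $\SKh(T)$ is an isotopy invariant \cite[Section 5]{Kh2}, \cite[Section 5]{GW1}. For $n=0$ this is the Khovanov complex of the link $T$. For $n=1$ it is the reduced Khovanov complex of the closure of $T$, with basepoint on the arc.

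Write $Tb$ for the result of stacking a braid $b$ on top of $T$. Write $T=T_1\mid T_2$ if $T$ misses $\alpha\times I$, where $\alpha\subset D$ is a chord perpendicular to the real axis, and $T_1,T_2$ are the tangles on the two sides.

\begin{lem}\label{lem:Kh}
Let $T$ be a balanced tangle.
\begin{enumerate}
\item If $b$ is a braid, then $\SKh(Tb)\cong\SKh(T)$. In particular, $\SKh(b)\cong\bF$.
\item If $T=T_1\mid T_2$ and $\SKh(T)\ne0$, then $T_1$ and $T_2$ are balanced and $\SKh(T)\cong\SKh(T_1)\otimes\SKh(T_2)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If some crossing of $b$ is smoothed horizontally, then the highest such crossing produces an arc with both ends on top. So only the vertical resolution of $b$ contributes, and $\CKh(Tb)\cong\CKh(T)$. For the last assertion, take $T$ to be trivial.

(2) If the $T_i$ are not balanced, then one of them has more endpoints on top than on the bottom, and every resolution of $T$ backtracks. If they are balanced, a resolution of $T$ is a pair of resolutions of $T_1$ and $T_2$, and it backtracks exactly when one of the two does. Each circle and each saddle lies on one side, so $\CKh(T)=\CKh(T_1)\otimes\CKh(T_2)$.
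\end{proof}

The base of our induction is the following result.

\begin{thm}[{\cite[Corollary 1.3, Proposition 1.4 and the text between them]{KM}}]\label{thm:KM}
The reduced Khovanov homology $\Khr(K;\bZ)$ of a nontrivial knot $K\subset S^3$ has rank greater than $1$.
\end{thm}

\subsection{Sutured Floer homology of the double branched cover}

Let $T$ be $n$--balanced with $n\ge1$. We write $\pi\colon M\to D\times I$ for the double cover branched along $T$, and $\tau$ for the covering involution. The decomposition of $\partial M$ into
\[
R_-=\pi^{-1}(D\times\{0\}),\qquad
\gamma=\pi^{-1}(\partial D\times I),\qquad
R_+=\pi^{-1}(D\times\{1\})
\]
makes $(M,\gamma)$ a balanced sutured manifold in the sense of \cite{Ju1}, so it has a sutured Floer homology $\SFH(M,\gamma)$. Both $M$ and $\partial M$ are connected, because the branch sets are nonempty.

\begin{thm}[{\cite[Proposition 5.20]{GW1}}]\label{thm:GW}
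There is a spectral sequence with $E^2$ term $\SKh(T)$ and $E^\infty$ term $\SFH(M,\gamma)$.
\end{thm}

Depending on conventions, $T$ may have to be replaced by its mirror image here. This dualizes $\CKh(T)$ and does not affect ranks.

\begin{thm}\label{thm:SFH}
Let $(N,\gamma)$ be a connected balanced sutured manifold.
\begin{enumerate}
\item {\rm\cite[Proposition 9.15]{Ju1}} If $Y$ is a closed, connected, oriented $3$--manifold, then $\SFH(N\#Y,\gamma)\cong\SFH(N,\gamma)\otimes\widehat{HF}(Y)$.
\item {\rm\cite{Ni}, \cite[Theorem 9.7]{Ju2}, \cite[Proposition 9.18]{Ju1}} If $N$ is irreducible and $\SFH(N,\gamma)\cong\bF$, then $(N,\gamma)$ is a product. That is, $N\cong R_-\times I$, with $R_-$ corresponding to $R_-\times\{0\}$ and $\gamma$ to $\partial R_-\times I$.
\end{enumerate}
\end{thm}

\section{Proof of the main theorem}

In the next three statements, $T$ is $n$--balanced with $n\ge2$. Fix a chord $\alpha\subset D$, perpendicular to the real axis, that separates the first bottom endpoint of $T$ from the others. The preimage of $\alpha\times\{0\}$ consists of two disjoint arcs $a$ and $\tau a$ in $R_-$.

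\begin{defn}
A \emph{disk over $a$} is a properly embedded disk $E\subset M$ with $E\cap R_-=a$.
\end{defn}

\begin{lem}\label{lem:exists}
If $\SKh(T)\cong\bF$, then there is a disk over $a$.
\end{lem}

\begin{proof}
A spectral sequence with a one-dimensional page collapses there, so Theorem~\ref{thm:GW} gives $\SFH(M,\gamma)\cong\bF$. Since $\partial M$ is connected, prime decomposition gives $M=N\#Y$ with $N$ irreducible and $Y$ closed. By Theorem~\ref{thm:SFH}, $\SFH(N,\gamma)\cong\bF$, and hence $N\cong R_-\times I$. We may form the connected sum in a ball that misses $a\times I$. Then $a\times I$ is a disk over $a$ in $M$.
\end{proof}

\begin{lem}\label{lem:disjoint}
If there is a disk over $a$, then there is one with $E\cap\tau E=\emptyset$.
\end{lem}

\begin{proof}
We first put a disk $E$ over $a$ in general position. The fixed set of $\tau$ is a $1$--manifold that misses $a$, and $\tau$ is a half-turn about it. Perturb $E$, keeping $a$ fixed, so that it meets the fixed set transversely in interior points at which the tangent plane of $E$ is not $\tau$--invariant. Then $E$ is transverse to $\tau E$ near the fixed set. Elsewhere $\pi$ is a local diffeomorphism, and we perturb $E$ so that the double points of $\pi|_E$ and $\pi|_{\partial E}$ are transverse. Now $E$ is transverse to $\tau E$, including along the boundary.

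Among disks over $a$ with this property, choose $E$ so that $E\cap\tau E$ has the fewest components, and suppose that it is nonempty. Its components are circles and properly embedded arcs. They miss $R_-$, because $a\cap\tau a=\emptyset$. Each of them therefore cuts off from $\tau E$ a unique subdisk disjoint from $\tau a$. Choose a component $j$ whose subdisk $d\subset\tau E$ is minimal under inclusion, so that
\[
d\cap E=j.
\]
Let $e$ be the subdisk of $E$ that is cut off by $j$ and misses $a$.

Take a thin product neighborhood $\tau E\times[-1,1]$ of $\tau E$ that meets $E$ in $(E\cap\tau E)\times[-1,1]$, with the positive direction along $j$ pointing into $E\setminus e$. For small $\varepsilon>0$, put
\[
E_0=E\setminus\bigl(e\cup(j\times[0,\varepsilon))\bigr),\qquad
d'=d\times\{\varepsilon\},\qquad
E'=E_0\cup d'.
\]
The disk $d'$ misses $R_-$ and meets $E$ only in $j\times\{\varepsilon\}$. So $E'$ is again a disk over $a$.

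We claim that $d'\cap\tau d'=\emptyset$ when $\varepsilon$ is small. The set $d\cap\tau d$ is $\tau$--invariant and lies in $d\cap E=j$, so it lies in $j\cap\tau j$. If $\tau j\ne j$, it is empty and the claim follows. If $\tau j=j$, then $\tau d=e$, and it suffices to check the claim near $j$. There $E\cup\tau E$ is the product of $j$ with a cross, whose arms in cyclic order are
\[
d,\qquad E\setminus e,\qquad \tau E\setminus d,\qquad e.
\]
Near $j$, the disk $d'$ lies in the closed quadrant between the first two arms. Hence $\tau d'$ lies in the closed quadrant between their images under $\tau$, which are the last two arms. These quadrants meet only in $j$, which $d'$ misses. This proves the claim.

By construction $d'$ misses $\tau E$, and so $\tau d'$ misses $E$. It follows that
\[
E'\cap\tau E'=E_0\cap\tau E_0 .
\]
The frontier $j\times\{\varepsilon\}$ of $E_0$ in $E$ misses $\tau E$. The right-hand side is therefore a union of components of $E\cap\tau E$, and $j$ is not one of them. This intersection is transverse and avoids the corner of $E'$. Rounding the corner gives a disk that contradicts the choice of $E$.
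\end{proof}

\begin{prop}\label{prop:split}
If $\SKh(T)\cong\bF$, then there is a braid $b$ such that $Tb$ is isotopic to a tangle $T_1\mid T_2$, where $T_1$ has one bottom endpoint and $T_2$ has $n-1$.
\end{prop}

\begin{proof}
Let $E$ be the disk provided by Lemmas~\ref{lem:exists} and~\ref{lem:disjoint}. Since $E\cap\tau E=\emptyset$, the map $\pi$ embeds $E$ as a disk $\Delta$ that misses $T$ and meets the bottom in $\alpha\times\{0\}$.

It remains to straighten $\Delta$. We may assume that $\partial\Delta$ is vertical in a thin collar $\partial D\times[0,\varepsilon]$. Stretch this collar over $\partial D\times I$, pushing the rest of that annulus into the top disk, by an isotopy supported away from $T$. Now $\Delta$ meets $\partial D\times I$ in $\partial\alpha\times I$, and meets the top in an arc $\alpha'\times\{1\}$ with $\partial\alpha'=\partial\alpha$.

Choose an isotopy of $D$, rel $\partial D$, that carries $\alpha'$ to $\alpha$ and returns the top endpoints of $T$ to the real axis. These endpoints trace out a braid $b$. The trace of $\alpha'$ extends $\Delta$ to a disk that misses $Tb$ and has the same boundary as $\alpha\times I$. By Alexander's theorem, two properly embedded disks in a ball with the same boundary are ambient isotopic rel boundary. Thus $Tb$ can be isotoped off $\alpha\times I$.
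\end{proof}

\begin{prop}\label{prop:base}
If $T$ is $n$--balanced with $n\le1$ and $\SKh(T)\cong\bF$, then $T$ is isotopic to a braid.
\end{prop}

\begin{proof}
Let $L$ be the closure of $T$, with $\ell$ components. The Euler characteristic of $\SKh(T)$ is the value at $1$ of the unreduced Jones polynomial of $L$ if $n=0$, and of the reduced one if $n=1$. In both cases it is $\pm2^{\ell-n}$, so $\ell=n$. If $n=0$, then $T$ is the empty braid. If $n=1$, then $L$ is a knot, and the universal coefficient theorem gives
\[
\operatorname{rank}\Khr(L;\bZ)\le\dim_\bF\Khr(L;\bF)=1.
\]
By Theorem~\ref{thm:KM}, $L$ is the unknot, so $T$ is an unknotted arc.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Braids have $\SKh\cong\bF$ by Lemma~\ref{lem:Kh}(1). For the converse, let $T$ be $n$--balanced with $\SKh(T)\cong\bF$. We argue by induction on $n$. Proposition~\ref{prop:base} covers $n\le1$.

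If $n\ge2$, Proposition~\ref{prop:split} gives a braid $b$ with $Tb$ isotopic to $T_1\mid T_2$. By Lemma~\ref{lem:Kh}, $T_1$ is $1$--balanced, $T_2$ is $(n-1)$--balanced, and
\[
\SKh(T_1)\otimes\SKh(T_2)\cong\SKh(Tb)\cong\SKh(T)\cong\bF.
\]
Both factors therefore have rank $1$. By induction $T_1$ and $T_2$ are isotopic to braids. Hence so is $Tb$, and so is $T$, which is isotopic to $(Tb)b^{-1}$.
\end{proof}

\begin{rem}
The argument of \cite{GN} deals with knotted arcs twice: once through Theorem~\ref{thm:KM}, and once through the Meeks--Scott theorem, whose case $D\times I$ contains the Smith conjecture for involutions. Lemma~\ref{lem:disjoint} is elementary because it makes no claim about knotting. Local knots and closed components are carried along by the induction, and are excluded once, in Proposition~\ref{prop:base}.
\end{rem}

\end{document}
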